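\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\allowdisplaybreaks
\title{Rank and Order of Uniform Hypergraphs: A Multilinear Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kotlov and Lov\'asz (1996) showed that the largest reduced graphs of rank $r$ have $\Theta(2^{r/2})$ vertices, and Ghorbani (2026) found the exact number. We study the same problem for $k$-uniform hypergraphs, where the rank is the flattening rank of the adjacency tensor. Let $\Delta$ be the least integer with $\Delta+\binom{\Delta}{k-1}\ge r$. For every $k\ge3$, we prove that the maximum order of a reduced $k$-uniform hypergraph of rank $r$ is $(1+o(1))2^{r-\Delta}$ for all $r$ outside a set of density zero. For every large $r$, it lies between $2^{r-\Delta}$ and $(2+o(1))2^{r-\Delta}$, and exceptional ranks do occur. We also show that in a hypergraph of such large order, almost all vertices can be properly coloured with a number of colours that is quasipolynomial in the rank. The proofs rest on a structure lemma for the affine functions that take only the values $0$ and $1$ on a dense subset of the cube.
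\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a finite $k$-uniform hypergraph. For a $k$-graph $H$, let $A(H)$ be the matrix whose rows are indexed by the vertices and whose columns are indexed by the $(k-1)$-sets of vertices. Its $(v,S)$-entry is $1$ if $S\cup\{v\}$ is an edge, and $0$ otherwise. The \emph{rank} of $H$ is the real rank of $A(H)$. We say that $H$ is \emph{reduced} if no row of $A(H)$ is zero and no two rows coincide. Let $m_k(r)$ be the maximum order of a reduced $k$-graph of rank $r$. All logarithms are to base two.

For $k=2$, the matrix $A(H)$ is the adjacency matrix. Kotlov and Lov\'asz \cite{KL} showed that $m_2(r)=\Theta(2^{r/2})$. The exact value was conjectured by Akbari, Cameron and Khosrovshahi \cite{ACK} and was recently established.

\begin{theorem}[Ghorbani \cite{G}]\label{thm:graphs}
For $r\ge2$, we have $m_2(r)=2^{r/2+1}-2$ if $r$ is even, and $m_2(r)=5\cdot2^{(r-3)/2}-2$ if $r$ is odd.
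\end{theorem}

For general $k$, large examples arise as follows. Let $\Delta=\Delta_k(r)$ be the least nonnegative integer such that
\[
 \Delta+\binom{\Delta}{k-1}\ge r .
\]
Take a family $\mathcal F$ of $r-\Delta$ subsets of $[\Delta]=\{1,\dots,\Delta\}$, each of size $k-1$, whose union is $[\Delta]$. Add a vertex $v_{\mathcal G}$ for every nonempty $\mathcal G\subseteq\mathcal F$, and let $H(\mathcal F)$ be the $k$-graph with edges
\begin{equation}\label{eq:construction}
 S\cup\{v_{\mathcal G}\},\qquad S\in\mathcal G\subseteq\mathcal F .
\end{equation}
This $k$-graph is reduced and has rank $r$ and order $2^{r-\Delta}+\Delta-1$. For $k=2$ and even $r$, it is the extremal bipartite graph of \cite{GMTbip}.

Our main result is that for $k\ge3$ this construction is asymptotically optimal for almost all ranks. Put
\[
 e_k(r)=r-\Delta-\binom{\Delta-1}{k-1}.
\]
As $r$ runs through the ranks with a given value of $\Delta$, the number $e_k(r)$ runs through $0,1,\dots,\binom{\Delta-1}{k-2}$.

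\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a constant $C_k$ such that the following hold for all sufficiently large $r$, where $\Delta=\Delta_k(r)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $2^{r-\Delta}\le m_k(r)\le(2+1/r)\,2^{r-\Delta}$.
\item If $e_k(r)\ge C_k(\log r)^{2k}$, then $m_k(r)\le(1+1/r)\,2^{r-\Delta}$.
\item If $e_k(r)=1$, then $m_k(r)\ge\frac32\cdot2^{r-\Delta}$.
\end{enumerate}
\end{theorem}

For $k\ge3$ we have $\Delta_k(r)=((k-1)!\,r)^{1/(k-1)}+O_k(1)$, so part (i) gives
\[
 m_k(r)=\Theta_k\Bigl(2^{\,r-((k-1)!\,r)^{1/(k-1)}}\Bigr).
\]
For example, $m_3(r)=\Theta(2^{r-\sqrt{2r}})$. Part (ii) applies to all but $O_k(R^{1/(k-1)}(\log R)^{2k})$ of the ranks $r\le R$. Part (iii) shows that some ranks have to be excluded.

\subsection{Motivation and related work}

The order problem for graphs grew out of attempts to bound the chromatic number by the rank. That question is a form of the log-rank conjecture of Lov\'asz and Saks \cite{LS}, which predicts that a graph of rank $r$ has chromatic number at most $2^{(\log r)^{O(1)}}$. Sudakov and Tomon \cite{ST}, improving on Lovett \cite{Lovett}, obtained the upper bound $2^{O(\sqrt r)}$. Pabbaraju \cite{P}, sharpening \cite{BBGJK}, gave examples with chromatic number $2^{\Omega(\log^2r)}$. We do not improve either bound. We obtain a quasipolynomial colouring statement only for hypergraphs of nearly maximum order, and only after discarding a small fraction of the vertices.

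The rank of $A(H)$ is the flattening rank of the adjacency tensor of $H$; see \cite{CST} for other combinatorial uses of this notion. It is also the least number of linear forms in which the edge polynomial $\sum_{e\in E(H)}\prod_{v\in e}t_v$ can be written \cite{Carlini}.

For matrices, the exponent $r/2$ reflects a trade-off between rows and columns. Kupavskii and Weltge \cite{KW} showed that a binary matrix of rank $r$ with distinct rows and distinct columns has at most $(r+1)2^r$ entries. For $k\ge3$, this bound applied to $A(H)$ does not give the right answer, because $A(H)$ may have only $r^{O(1)}$ distinct columns, or at least $r$ in general, and the bound ignores their multilinear structure. The general theorems on monochromatic rectangles \cite{Lovett,ST} lose a factor of at least $2^{c\sqrt r}$. This loss is comparable in the exponent to the factor $2^{\Delta}$ that we want to determine when $k=3$, and is much larger when $k\ge4$.

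We use instead estimates of Littlewood--Offord type, going back to Odlyzko \cite{Od} and Hal\'asz \cite{Hal}. The relevance of such estimates to the order problem for graphs was pointed out by Esmailian and Ghorbani \cite{EG}.

\subsection{A multilinear approach}

A \emph{$k$-configuration of rank $r$} is a triple $(V,T,X)$, where $V$ is a real vector space of dimension $r$, $T$ is a symmetric $k$-linear form on $V$, and $X$ is a finite spanning subset of $V$, such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $T(v,\cdot,\dots,\cdot)=0$ only for $v=0$;
\item $T$ takes only the values $0$ and $1$ on $X^k$;
\item $T(x,x,\cdot,\dots,\cdot)=0$ for every $x\in X$.
\end{enumerate}
Reduced $k$-graphs of rank $r$ correspond to such configurations with $0\notin X$; see Section~\ref{sec:prelim}. The upper bounds in Theorem~\ref{thm:main} are consequences of the following structural result.

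\begin{theorem}\label{thm:structure}
For every $k\ge3$ there is a constant $C_k$ with the following property. Let $(V,T,X)$ be a $k$-configuration of sufficiently large rank $r$, put $\Delta=\Delta_k(r)$, and suppose that $|X|\ge2^{r-\Delta}$. Then there is a set $X^*\subseteq X$ with $|X\setminus X^*|<2^{r-\Delta}/r$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The affine hull of $X^*$ has dimension at most $r-\Delta+1$. If $e_k(r)\ge C_k(\log r)^{2k}$, then its dimension is at most $r-\Delta$.
\item The set $X^*$ can be partitioned into at most $2^{C_k(\log r)^k}$ parts so that $T$ vanishes whenever three of its arguments lie in the same part.
\end{enumerate}
\end{theorem}

In terms of the hypergraph, part (ii) colours all but a fraction $1/r$ of the vertices so that no edge has three vertices of the same colour.

\paragraph{Outline.}
We argue by induction on $k$, starting from Theorem~\ref{thm:graphs}. In suitable coordinates, $X$ is a subset of $\{0,1\}^r$ of density at least $2^{-\Delta}$. We first show that every affine function with values in $\{0,1\}$ on such a set is zero or a signed coordinate, modulo a fixed space of dimension $O(\Delta)$ (Lemma~\ref{lem:sparse}).

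Applying this to the forms $T(\cdot,x_2,\dots,x_k)$, we cover $X$ by quasipolynomially many cosets of one subspace of dimension at most $r-\Delta+O(1)$ (Lemma~\ref{lem:cosets}). This gives the order bound up to a quasipolynomial factor.

To remove that factor, we divide almost all of $X$ into large sets, called blocks, on which every link graph is empty or complete bipartite (Lemma~\ref{lem:block}). Here Theorem~\ref{thm:graphs} is used a second time. On a large subspace, points of different blocks then act in the same way up to sign (Lemma~\ref{lem:sign}). A dimension count places all the blocks in one affine subspace of the required dimension (Lemma~\ref{lem:count}).

\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $k$, but on nothing else. We use the following observation of Odlyzko \cite{Od} throughout.

\begin{lemma}\label{lem:odlyzko}
Let $F$ be an affine subspace of $\mathbb R^r$ of dimension $d$. Then some $d$ of the coordinate functions form an affine coordinate system on $F$. In particular, $|F\cap\{0,1\}^r|\le2^d$.
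\end{lemma}
\begin{proof}
The coordinate functions span the dual of the direction space of $F$. Choose a basis among them.
\end{proof}

A family of sets \emph{shatters} a set $R$ if every subset of $R$ is the intersection of $R$ with a member of the family. We need the Sauer--Shelah lemma \cite{Sauer,Shelah} in the following form: a family of subsets of $[r]$ that shatters no set of size greater than $t$ has at most $(r+1)^t$ members.

\subsection{Hypergraphs and configurations}

Let $H$ be a reduced $k$-graph of rank $r$ on $[n]$. Define a symmetric $k$-linear form on $\mathbb R^n$ by giving it the value $1$ on a tuple of standard basis vectors if their indices form an edge, and $0$ otherwise. Its radical is the left kernel of $A(H)$. Hence it induces a form $T$ satisfying (C1) on a quotient $V$ of dimension $r$. The images of the standard basis vectors are distinct and nonzero, and they form a spanning set $X$ satisfying (C2) and (C3).

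Conversely, let $(V,T,X)$ be a $k$-configuration of rank $r$. Take $X\setminus\{0\}$ as the vertex set, and take as edges the $k$-sets on which $T$ equals $1$. Since $X$ spans $V$, (C1) shows that this $k$-graph is reduced and has rank $r$. Thus $|X|\le m_k(r)+1$.

By (C1), the linear forms $T(\cdot,w)$ with $w\in X^{k-1}$ span $V^*$. We fix a basis $\xi_1,\dots,\xi_r$ among them and use it to identify $V$ with $\mathbb R^r$. By (C2), we then have $X\subseteq\{0,1\}^r$.

\subsection{The constructions}

\begin{lemma}\label{lem:lower}
Let $k\ge3$, let $r$ be sufficiently large, and put $\Delta=\Delta_k(r)$. Then $m_k(r)\ge2^{r-\Delta}$. If $e_k(r)=1$, then $m_k(r)\ge\frac32\cdot2^{r-\Delta}$.
\end{lemma}
\begin{proof}
Put $c=r-\Delta$. Since $\binom{\Delta-1}{k-1}\le c\le\binom{\Delta}{k-1}$ and $r$ is large, a family $\mathcal F$ as in \eqref{eq:construction} exists. The row of $v_{\mathcal G}$ in $A(H(\mathcal F))$ is the indicator vector of $\mathcal G$. These rows are distinct and nonzero, and they span a space of dimension $c$. If $a\in S\in\mathcal F$, then the column indexed by $(S\setminus\{a\})\cup\{v_{\{S\}}\}$ has its only nonzero entry in row $a$. Hence $H(\mathcal F)$ is reduced and has rank $c+\Delta=r$.

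Now let $e_k(r)=1$. Let $\mathcal F_0$ consist of all $(k-1)$-subsets of $[\Delta-1]$, put $S_0=[k-2]\cup\{\Delta\}$, and take $\mathcal F=\mathcal F_0\cup\{S_0\}$. In $H(\mathcal F)$, replace the vertex $\Delta$ by $2^{c-1}$ copies $w_{\mathcal E}$, one for each $\mathcal E\subseteq\mathcal F_0$. Then add the edges $S\cup\{w_{\mathcal E}\}$ for $S\in\mathcal E$.

The row of $w_{\mathcal E}$ is the indicator vector of $\mathcal E$ plus a fixed nonzero vector. The row of $v_{\mathcal G}$ is the indicator vector of $\mathcal G\cap\mathcal F_0$, plus a second fixed nonzero vector when $S_0\in\mathcal G$. The supports of the two fixed vectors are disjoint from each other and from $\mathcal F_0$. So all these rows are distinct and nonzero, and they span a space of dimension $c+1$. As before, each $a\in[\Delta-1]$ has a column whose only nonzero entry is in row $a$. The new $k$-graph is therefore reduced, has rank $c+1+\Delta-1=r$, and has order at least $2^c+2^{c-1}$.
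\end{proof}

\section{Boolean functions on dense subsets of the cube}\label{sec:sparse}

Let $Y\subseteq\{0,1\}^d$, and let $\xi_1,\dots,\xi_d$ be the coordinate functions. An affine function on $\mathbb R^d$ is \emph{Boolean on $Y$} if it maps $Y$ into $\{0,1\}$. On the whole cube, the only such functions are $0$, $1$, $\xi_i$ and $1-\xi_i$. In this section we prove a corresponding statement for dense subsets.

We begin with a special case of an inequality of Hal\'asz \cite{Hal}; see also \cite{FJZ}. We include the short proof.

\begin{lemma}\label{lem:halasz}
Let $A_1,\dots,A_4$ be nonsingular real matrices of order $t$, and let $\eta_1,\dots,\eta_4$ be independent and uniform in $\{0,1\}^t$. Then $\sum_bA_b\eta_b$ takes each value with probability at most $(3/8)^t$.
\end{lemma}
\begin{proof}
Let $p_b$ be the probability mass function of $A_b\eta_b$, and put $\tilde p_b(v)=p_b(-v)$. Since $A_b$ is injective, $\|p_b*\tilde p_b\|_2^2=(\frac1{16}+\frac14+\frac1{16})^t=(3/8)^t$. By the Cauchy--Schwarz inequality,
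\[
 \|p_1*p_2\|_2^2=\langle p_1*\tilde p_1,\,p_2*\tilde p_2\rangle\le(3/8)^t ,
\]
and the same bound holds for $p_3*p_4$. Finally, $\|p_1*p_2*p_3*p_4\|_\infty\le\|p_1*p_2\|_2\,\|p_3*p_4\|_2$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $Y\subseteq\{0,1\}^d$ with $|Y|\ge2^{d-\delta}$, where $\delta\ge1$. There is a set $\mathcal K$ of $O(\delta)$ functions, each Boolean on $Y$, such that every function that is Boolean on $Y$ has the form
\[
 \varepsilon\xi_i+g,\qquad\text{with }\varepsilon\in\{0,1,-1\},\quad i\in[d],\quad g\in\spn(\mathcal K\cup\{1\}).
\]
\end{lemma}
\begin{proof}
In this proof, Boolean means Boolean on $Y$.

\medskip
\noindent\textit{Step} 1: \textit{reduction to three coordinates.}
Choose $t\ge0$ as large as possible with the following property. There are Boolean functions $f_1,\dots,f_t$ and disjoint $t$-sets $S_1,\dots,S_4\subseteq[d]$ such that, for each $b$, the coefficients of $f_1,\dots,f_t$ on $S_b$ form a nonsingular matrix. Put $S=S_1\cup\dots\cup S_4$.

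Condition on the coordinates outside $S$ and apply Lemma~\ref{lem:halasz}. A uniform point of the cube is mapped into $\{0,1\}^t$ by $(f_1,\dots,f_t)$ with probability at most $2^t(3/8)^t$. Hence $2^{-\delta}\le(3/4)^t$, and $t=O(\delta)$.

Let $f$ be Boolean. For each $b$, subtract from $f$ a linear combination of $f_1,\dots,f_t$ to obtain a function $f^{(b)}$ whose coefficients on $S_b$ vanish. Suppose that each $f^{(b)}$ has at least four nonzero coefficients outside $S$. Then there are distinct $i_1,\dots,i_4\notin S$ such that $f^{(b)}$ has a nonzero coefficient at $i_b$. Adding $f$ to the list and $i_b$ to $S_b$ contradicts the choice of $t$.

Put $\mathcal K_1=\{f_1,\dots,f_t\}\cup\{\xi_i:i\in S\}$. We have shown that every Boolean $f$ can be written as $h_f+g_f$, where $h_f$ is a linear form involving at most three coordinates and $g_f\in\spn(\mathcal K_1\cup\{1\})$. Fix one such expression for each $f$.

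\medskip
\noindent\textit{Step} 2: \textit{reduction to one coordinate.}
Choose a longest sequence $h_1,\dots,h_u$ of forms $h_f$ in which each term involves at least two coordinates not involved in any earlier term.

There is a set $Y_1\subseteq Y$ of size at least $2^{d-\delta-5t}$ on which all members of $\mathcal K_1$ are constant. On $Y_1$, each $h_a$ takes values in a fixed set of size two. If $\alpha,\beta\ne0$ and $i\ne i'$, then $\alpha\xi_i+\beta\xi_{i'}$ takes at least three values on the cube. So for a uniform point of the cube, given the coordinates involved in $h_1,\dots,h_{a-1}$, the value of $h_a$ lies in its prescribed set with probability at most $3/4$. Thus $2^{-\delta-5t}\le(3/4)^u$, and $u=O(\delta)$.

Let $\mathcal K_2$ consist of $\mathcal K_1$ and the coordinates involved in $h_1,\dots,h_u$. By maximality, every Boolean function has the form $\alpha\xi_i+g$ with $\alpha\in\mathbb R$ and $g\in\spn(\mathcal K_2\cup\{1\})$.

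\medskip
\noindent\textit{Step} 3: \textit{the coefficient.}
Choose $Y_2\subseteq Y$ of size at least $2^{d-\delta-|\mathcal K_2|}$ on which all members of $\mathcal K_2$ are constant. At most $\delta+|\mathcal K_2|$ coordinates are constant on $Y_2$. Add them to $\mathcal K_2$ to form $\mathcal K$.

Consider a Boolean function $\alpha\xi_i+g$ as in Step 2. If $\xi_i$ is constant on $Y_2$, then the function lies in $\spn(\mathcal K\cup\{1\})$. Otherwise, comparing two points of $Y_2$ at which $\xi_i$ differs gives $\alpha\in\{0,1,-1\}$.
\end{proof}

\section{Covering a configuration by few cosets}\label{sec:cosets}

In this section and the next, we fix $k\ge3$ and a $k$-configuration $(V,T,X)$ of sufficiently large rank $r$, with $\Delta=\Delta_k(r)$ and $|X|\ge2^{r-\Delta}$. We put
\[
 L=(\log r)^k .
\]
Our induction hypothesis is that every $(k-1)$-configuration $(V',T',X')$ of rank $\rho$ satisfies
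\begin{equation}\label{eq:induction}
 |X'|=O\bigl(2^{\rho-\Delta_{k-1}(\rho)}\bigr).
\end{equation}
For $k=3$ this follows from Theorem~\ref{thm:graphs}, since $\Delta_2(\rho)=\lceil\rho/2\rceil$.

\subsection{A large subspace with small links}

For $y\in X$, let $\partial y$ be the subspace of $V^*$ spanned by the forms $T(\cdot,y,z)$ with $z\in X^{k-2}$. Its dimension is the rank of the link of $y$.

\begin{lemma}\label{lem:link}
For every $y\in X$, we have $\dim\partial y=O(\Delta^{k-2})$.
\end{lemma}
\begin{proof}
Put $\rho=\dim\partial y$. The radical of the $(k-1)$-linear form $T(y,\cdot,\dots,\cdot)$ is the annihilator of $\partial y$. Passing to the quotient by this radical gives a $(k-1)$-configuration of rank $\rho$, whose points are the images of the points of $X$. By Lemma~\ref{lem:odlyzko}, each image comes from at most $2^{r-\rho}$ points of $X$. Hence \eqref{eq:induction} gives
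\[
 2^{r-\Delta}\le|X|=O\bigl(2^{r-\Delta_{k-1}(\rho)}\bigr).
\]
So $\Delta'=\Delta_{k-1}(\rho)$ is at most $\Delta+O(1)$, and $\rho\le\Delta'+\binom{\Delta'}{k-2}=O(\Delta^{k-2})$.
\end{proof}

The next lemma shows that many of the spaces $\partial y$ fit into one space whose dimension is of the same order.

\begin{lemma}\label{lem:popular}
There are subspaces $W\subseteq V$ and $Z\subseteq V^*$ with
\[
 \codim W=O(\Delta\log r)\quad\text{and}\quad\dim Z=O(\Delta^{k-2})
\]
such that $T(\cdot,v_2,\dots,v_k)\in Z$ whenever one of $v_2,\dots,v_k$ lies in $W$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sparse} to $X$ with $\delta=\Delta$. Let $K\subseteq V^*$ be spanned by the linear parts of the members of $\mathcal K$, so that $\dim K=O(\Delta)$. For each $w\in X^{k-1}$, fix $\varepsilon(w)\in\{0,1,-1\}$ and $i(w)\in[r]$ with
\begin{equation}\label{eq:one-coordinate}
 T(\cdot,w)\equiv\varepsilon(w)\,\xi_{i(w)}\pmod K .
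\end{equation}
For $y\in X$, put
\[
 N(y)=\{i(y,z):z\in X^{k-2},\ \varepsilon(y,z)\ne0\}.
\]
The forms $\xi_i$ with $i\in N(y)$ are linearly independent and lie in $\partial y+K$. Thus $|N(y)|=O(\Delta^{k-2})$ by Lemma~\ref{lem:link}. Call $i\in[r]$ \emph{rare} if it belongs to $N(y)$ for at most $|X|/10$ points $y\in X$. By double counting, only $O(\Delta^{k-2})$ indices are not rare.

We claim that if a set $R$ of $t$ rare indices is shattered by the sets $N(y)$, then $t=O(\Delta)$. The average of $|N(y)\cap R|$ over $X$ is at most $t/10$, so at least half of the points satisfy $|N(y)\cap R|\le t/5$. The binary entropy of $1/5$ is less than $3/4$, so $R$ has at most $2^{3t/4}$ subsets of size at most $t/5$. Hence there are $X'\subseteq X$ and $R'\subseteq R$ with
\[
 |X'|\ge2^{r-\Delta-1-3t/4},\qquad |R'|\ge4t/5,\qquad N(y)\cap R'=\emptyset\quad\text{for }y\in X'.
\]

Let $\Gamma$ be the space of vectors in $V=\mathbb R^r$ that are supported on $R'$ and annihilated by $K$. Then $\dim\Gamma\ge4t/5-\dim K$. By \eqref{eq:one-coordinate},
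\begin{equation}\label{eq:gamma}
 T(c,y,z)=\varepsilon(y,z)\,\xi_{i(y,z)}(c)\qquad\text{for }c\in\Gamma,\ y\in X,\ z\in X^{k-2}.
\end{equation}
Choose a set $J\subseteq R'$ and a basis $(c_i)_{i\in J}$ of $\Gamma$ such that $\xi_i(c_i)=1$ and $\xi_{i'}(c_i)=0$ for distinct $i,i'\in J$. Since $R$ is shattered, for each $i\in J$ there is a point $y_i$ with $N(y_i)\cap R=\{i\}$. Choose $z_i$ with $i(y_i,z_i)=i$ and $\varepsilon(y_i,z_i)\ne0$.

By \eqref{eq:gamma}, the linear form $T(c_i,\cdot,z_i)$ is nonzero at $y_i$, vanishes at $y_{i'}$ for $i'\in J\setminus\{i\}$, and vanishes on $X'$. These $|J|$ forms are therefore independent, and Lemma~\ref{lem:odlyzko} gives
\[
 r-\Delta-1-3t/4\le\log|X'|\le r-4t/5+\dim K .
\]
Thus $t\le20(\Delta+1+\dim K)$, which proves the claim.

By the Sauer--Shelah lemma, the set of rare indices in $N(y)$ has only $(r+1)^{O(\Delta)}$ possible values. Let $N^*$ be the most frequent value, and let $W$ be spanned by the points $y$ for which it occurs. Lemma~\ref{lem:odlyzko} gives $\codim W=O(\Delta\log r)$. Let $Z$ be spanned by $K$ and those $\xi_i$ for which $i$ is in $N^*$ or is not rare. Then $\dim Z=O(\Delta^{k-2})$. By \eqref{eq:one-coordinate}, we have $\partial y\subseteq Z$ for each of the chosen points $y$. The assertion follows because $T$ is symmetric and multilinear and $X$ spans $V$.
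\end{proof}

\subsection{Locating a point up to a coset}

\begin{lemma}\label{lem:cosets}
There is a subspace $U\subseteq V$ with $\dim U\le r-\Delta+O(1)$ such that $X$ meets at most $2^{O(L)}$ cosets of $U$.
\end{lemma}
\begin{proof}
Take $W$ and $Z$ as constructed in the proof of Lemma~\ref{lem:popular}, and define
\[
 Q\colon V^{k-1}\to V^*/Z,\qquad Q(w)=T(\cdot,w)+Z .
\]
This map is symmetric and multilinear, its values span $V^*/Z$, and it vanishes when an argument lies in $W$. Since $K\subseteq Z$, it takes at most $2r+1$ values on $X^{k-1}$, by \eqref{eq:one-coordinate}. We have $r\ge\binom{\Delta-1}{k-1}$ and $\dim Z=O(\Delta^{k-2})$. So there is an integer $\Delta_0=\Delta-O(1)$ with
\[
 \dim V^*/Z\ge\binom{\Delta_0}{k-1}.
\]
Choose a set $B\subseteq X$ that forms a basis of $V$ modulo $W$. Then $|B|=O(\Delta\log r)$.

Consider a subspace $U'\supseteq W$ of codimension $\sigma<\Delta_0$ in $V$. Choose $\sigma$ points of $X$ that form a basis of $V$ modulo $U'$. By multilinearity and (C3), the space $V^*/Z$ is spanned by the values of $Q$ on the $(k-1)$-subsets of these $\sigma$ points, together with the spaces $Q(U',z)$ for $z\in B^{k-2}$. Also, $\binom{\sigma}{k-1}\le\frac{\sigma}{\Delta_0}\binom{\Delta_0}{k-1}$. Hence some $z\in B^{k-2}$ satisfies
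\[
 \dim Q(U',z)\ge\frac{\binom{\Delta_0}{k-1}-\binom{\sigma}{k-1}}{|B|^{k-2}}\ge\gamma\,(\Delta_0-\sigma),
\]
where $\gamma=\Omega((\log r)^{-(k-2)})$ does not depend on $U'$. The subspace $U'\cap\ker Q(\cdot,z)$ still contains $W$, and its codimension is at least $\sigma+\gamma(\Delta_0-\sigma)$.

Start from $U'=V$ and repeat this step until the codimension is at least $\Delta_0$. This takes $t=O((\log r)^{k-1})$ steps and produces a subspace
\[
 U=\bigcap_{a=1}^t\ker Q(\cdot,z_a),\qquad z_1,\dots,z_t\in X^{k-2}.
\]
The coset $y+U$ is determined by the values $Q(y,z_1),\dots,Q(y,z_t)$. So $X$ meets at most $(2r+1)^t=2^{O(L)}$ cosets of $U$.
\end{proof}

\section{Blocks and proofs of Theorems \ref{thm:structure} and \ref{thm:main}}\label{sec:blocks}

Lemmas~\ref{lem:odlyzko} and~\ref{lem:cosets} already give
\begin{equation}\label{eq:weak}
 |X|\le2^{r-\Delta+O(L)}.
\end{equation}
We now compare the parts of $X$ that lie in different cosets. We keep the subspace $U$ of Lemma~\ref{lem:cosets}.

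\subsection{Blocks}

For a nonempty set $P\subseteq X$, let $D(P)$ be the direction space of its affine hull $\aff P$. For $z\in X^{k-2}$, the \emph{link graph} of $z$ on $P$ is the graph with adjacency matrix $(T(x,x',z))_{x,x'\in P}$. Let $c_0$ be a sufficiently large constant depending on $k$. We call $P$ a \emph{block} if it has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $D(P)\subseteq U$ and $|P|\ge2^{r-\Delta-c_0L}$.
\item Every link graph on $P$ is either empty or a complete bipartite graph whose two parts cover $P$.
\item There is a set $J\subseteq[r]$ with $|J|\le\dim U$ such that the restrictions of the $\xi_i$, $i\in J$, span $D(P)^*$. Moreover, for each $w\in X^{k-1}$, the restriction of $T(\cdot,w)$ to $P$ is constant, or equals $\xi_i$ or $1-\xi_i$ for some $i\in J$.
\end{enumerate}
By (B1) and Lemma~\ref{lem:odlyzko}, every block satisfies
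\begin{equation}\label{eq:block-dimension}
 \dim D(P)\ge r-\Delta-c_0L\qquad\text{and}\qquad\dim U-\dim D(P)=O(L).
\end{equation}
Property (B2) can be written as an identity. If $y\in P$, $z\in X^{k-2}$ and $f=T(\cdot,y,z)$, then
\begin{equation}\label{eq:cut}
 T(x,x',z)=f(x)+f(x')-2f(x)f(x')\qquad\text{for }x,x'\in P.
\end{equation}

We find blocks by a density increment argument.

\begin{lemma}\label{lem:block}
Every set $X'\subseteq X$ with $|X'|\ge2^{r-\Delta}/r$ contains a block.
\end{lemma}
\begin{proof}
Some coset of $U$ contains at least $2^{r-\Delta-O(L)}$ points of $X'$. Among the affine subspaces $F$ of this coset, choose one that maximizes $|X'\cap F|\,2^{-0.9\dim F}$. Put $P_0=X'\cap F$ and $d=\dim F$. By maximality, $F=\aff P_0$. Comparing $F$ with the whole coset, and using Lemma~\ref{lem:odlyzko} and $\dim U\le r-\Delta+O(1)$, we obtain
\[
 2^{0.1d}\ge|P_0|\,2^{-0.9d}\ge2^{0.1(r-\Delta)-O(L)}.
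\]
It follows that $d\ge r-\Delta-O(L)$, and then that $|P_0|\ge2^{r-\Delta-O(L)}$.

We show that $P_0$ satisfies (B2). Fix $z\in X^{k-2}$. Suppose that the adjacency matrix of its link graph on $P_0$ has $q$ distinct rows, and that their affine hull has dimension $a$. The affine map $x\mapsto(T(x,x',z))_{x'\in P_0}$ sends $F$ onto that affine hull, so its fibres have dimension $d-a$. One fibre contains at least $|P_0|/q$ points of $P_0$. The choice of $F$ therefore gives
\begin{equation}\label{eq:many-rows}
 q\ge2^{0.9a}.
\end{equation}

Suppose that $a\ge2$. Deleting the isolated vertices and keeping one vertex for each distinct row leaves a reduced graph of the same rank. If there is a zero row, then the rank is $a$, and $q\le m_2(a)+1\le m_2(a+1)$. Otherwise the rank is at most $a+1$, and again $q\le m_2(a+1)$. By Theorem~\ref{thm:graphs},
\[
 m_2(3)=3<2^{1.8},\qquad m_2(4)=6<2^{2.7},\qquad m_2(a+1)<2^{(a+3)/2}<2^{0.9a}\quad\text{for }a\ge4.
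\]
This contradicts \eqref{eq:many-rows}. Hence $a\le1$, and $q\le2$ by Lemma~\ref{lem:odlyzko}. Vertices with equal rows are nonadjacent, so the link graph is empty or complete bipartite on all of $P_0$. Thus $P_0$ satisfies (B2), and so does each of its nonempty subsets.

Finally, choose a set $J$ of $d$ indices such that the $\xi_i$, $i\in J$, form an affine coordinate system on $F$. In these coordinates, $P_0$ is a subset of $\{0,1\}^d$ of size at least $2^{d-O(L)}$. Apply Lemma~\ref{lem:sparse} to it. Let $P$ be a largest subset of $P_0$ on which all members of the resulting set $\mathcal K$ are constant. Then $|P|\ge2^{r-\Delta-O(L)}$, which gives (B1) when $c_0$ is large enough. On $P$, each form $T(\cdot,w)$ takes values in $\{0,1\}$ and equals $\varepsilon\xi_i$ plus a constant, for some $i\in J$. This gives (B3).
\end{proof}

\begin{lemma}\label{lem:sign}
Let $P$ and $P'$ be blocks, possibly equal, and let $y\in P$ and $y'\in P'$. For all $c\in D(P)\cap D(P')$ and $z\in X^{k-2}$, we have
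\[
 |T(c,y,z)|=|T(c,y',z)|.
\]
\end{lemma}
\begin{proof}Both sides of \eqref{eq:cut} are affine in $x$ and in $x'$, so the identity holds on $\aff P$. Taking differences in the direction $c$ in both variables gives
\[
 T(c,c,z)=-2\,T(c,y,z)^2 .
\]
The same identity holds with $y'$ in place of $y$.
\end{proof}

Thus, as far as vanishing is concerned, a single point can stand in for the points of several blocks. This leads to the final dimension count.

\begin{lemma}\label{lem:count}
Let $P,P_1,\dots,P_u$ be blocks, and let $x_i\in P_i$ for $1\le i\le u$. If $A=\aff(P\cup\{x_1,\dots,x_u\})$ has dimension $r-\sigma$, then
\[
 r-\Delta\le\binom{\sigma}{k-1}+O((u+1)L).
\]
\end{lemma}
\begin{proof}
Put $G=P\cup\{x_1,\dots,x_u\}$ and $D=D(P)\cap D(P_1)\cap\dots\cap D(P_u)$. All these spaces lie in $U$, so \eqref{eq:block-dimension} gives
\[
 \dim D\ge r-\Delta-O((u+1)L).
\]
It suffices to prove that $\dim D\le\binom{\sigma}{k-1}+O(uL)$.

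Fix $y\in P$. By Lemma~\ref{lem:sign}, for $c\in D$ and $w\in X^{k-1}$, the value $|T(c,w)|$ is unchanged when an entry of $w$ belonging to $G$ is replaced by $y$.

\medskip
\noindent\textit{Case} 1: $0\notin A$.
Then $\spn G$ has codimension $\sigma-1$. Choose a set $B_0\subseteq X$ of size $\sigma-1$ such that $G\cup B_0$ spans $V$, and put $B=B_0\cup\{y\}$.

Suppose that $c\in D$ and that $T(c,\cdot,\dots,\cdot)$ vanishes on every $(k-1)$-subset of $B$. By (C3), it vanishes on $B^{k-1}$. Replacing entries from $G$ by $y$ one at a time, we see that it vanishes on $(G\cup B_0)^{k-1}$. So $c=0$ by (C1). Hence $\dim D\le\binom{\sigma}{k-1}$.

\medskip
\noindent\textit{Case} 2: $0\in A$.
For $z\in X^{k-2}$, put $f_z=T(\cdot,y,z)$. Choose a maximal set $\mathcal Z\subseteq X^{k-2}$ such that the restrictions $f_z|_D$, $z\in\mathcal Z$, are linearly independent. We first show that $|\mathcal Z|=O(uL)$.

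Let $z\in\mathcal Z$. Since $D\subseteq D(P)$, the form $f_z$ is not constant on $P$. Choose $y_z\in P$ with $f_z(y_z)=1$, and put $g_z=T(\cdot,y_z,z)$. By \eqref{eq:cut}, we have $f_z+g_z=1$ on $P$. In particular,
\begin{equation}\label{eq:opposite}
 g_z=-f_z\quad\text{on }D(P).
\end{equation}
The linear form $f_z+g_z$ cannot equal $1$ on all of $A$, because $0\in A$. So we may assign $z$ to an index $i$ with $(f_z+g_z)(x_i)\ne1$.

Fix $i$, let $J$ be the set given by (B3) for $P_i$, and put $D_i=D(P)\cap D(P_i)$. Suppose that $z$ is assigned to $i$. Both $f_z$ and $g_z$ are nonzero on $D\subseteq D(P_i)$. By (B3), there are $a,b\in J$ such that on $P_i$ we have $f_z\in\{\xi_a,1-\xi_a\}$ and $g_z\in\{\xi_b,1-\xi_b\}$.

We must have $a\ne b$. Otherwise $g_z=1-f_z$ or $g_z=f_z$ on $P_i$. The first alternative contradicts the assignment of $z$. The second, together with \eqref{eq:opposite}, gives $f_z|_D=0$.

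On $D_i$, both $\xi_a$ and $\xi_b$ equal $f_z$ up to sign. Since the restrictions $f_z|_D$ are independent, different tuples $z$ assigned to $i$ give disjoint pairs $\{a,b\}$. After deleting one index of each pair from $J$, the remaining coordinates still span $D_i^*$. The number of tuples assigned to $i$ is therefore at most
\[
 |J|-\dim D_i\le\dim U-\dim D_i=O(L).
\]
Summing over $i$ gives $|\mathcal Z|=O(uL)$.

Now let $D'$ be the subspace of $D$ on which all the forms $f_z$, $z\in X^{k-2}$, vanish. Then $\dim D'=\dim D-|\mathcal Z|$. For $c\in D'$, we have $T(c,w)=0$ whenever $w\in X^{k-1}$ has an entry in $G$. Since $\spn G=A$, there is a set $B\subseteq X$ of size $\sigma$ such that $G\cup B$ spans $V$. By (C1) and (C3), a vector $c\in D'$ is determined by the values of $T(c,\cdot,\dots,\cdot)$ on the $(k-1)$-subsets of $B$. Thus $\dim D'\le\binom{\sigma}{k-1}$, as required.
\end{proof}

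\subsection{Completing the proofs}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:structure}]
We use induction on $k$. As noted, \eqref{eq:induction} holds for $k=3$. For $k\ge4$ and large $\rho$, it follows from Lemma~\ref{lem:odlyzko} and part (i) of the theorem for $k-1$. For bounded $\rho$, it follows from $|X'|\le2^\rho$. So the lemmas of Sections~\ref{sec:cosets} and~\ref{sec:blocks} apply.

Using Lemma~\ref{lem:block}, remove blocks from $X$ one after another until fewer than $2^{r-\Delta}/r$ points remain. Let $X^*$ be the union of the removed blocks, and let $P$ be one of them.

\medskip
\noindent\textit{Part} (i).
Let $a\in\{1,2\}$, and suppose that $\dim\aff X^*\ge r-\Delta+a$. By \eqref{eq:block-dimension}, there are $u=O(L)$ points $x_1,\dots,x_u\in X^*$ such that
\[
 \dim\aff(P\cup\{x_1,\dots,x_u\})\ge r-\Delta+a .
\]
Lemma~\ref{lem:count} then gives
\[
 \binom{\Delta-1}{k-1}+e_k(r)=r-\Delta\le\binom{\Delta-a}{k-1}+O(L^2).
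\]
For $a=2$, this implies $\binom{\Delta-2}{k-2}=O((\log r)^{2k})$. That is impossible for large $r$, since $k\ge3$ and $\Delta=\Theta(r^{1/(k-1)})$. For $a=1$, it implies $e_k(r)=O((\log r)^{2k})$. Both assertions follow when $C_k$ is large enough.

\medskip
\noindent\textit{Part} (ii).
By \eqref{eq:weak} and (B1), the number of removed blocks is at most $2^{O(L)}$. Let $x,x',y$ belong to one block, and let $z'\in X^{k-3}$. Apply \eqref{eq:cut} with $z=(y,z')$. Here $f=T(\cdot,y,y,z')=0$ by (C3), so $T(x,x',y,z')=0$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
The lower bounds are given by Lemma~\ref{lem:lower}. For the upper bounds, let $(V,T,X)$ be the configuration of a reduced $k$-graph of rank $r$. We may assume that $|X|\ge2^{r-\Delta}$. Take $X^*$ from Theorem~\ref{thm:structure}. Lemma~\ref{lem:odlyzko} gives
\[
 |X|\le2^{\dim\aff X^*}+2^{r-\Delta}/r ,
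\]
and Theorem~\ref{thm:structure}(i) yields the upper bounds in (i) and (ii).
\end{proof}

\end{document}
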